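\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{framed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ohh}{\widehat{\mathcal{O}}}
\newcommand{\DP}{\mathit{dp}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\Corners}{\textsc{Corners}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\problem}[3]{
\begin{framed}
  \noindent\textbf{Problem:} #1

  \noindent\textbf{Input:} #2

  \noindent\textbf{Output:} #3
\end{framed}}

\title{Longest Common Increasing Subsequence in Subquadratic Bit Complexity, and Faster Algorithms for More Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Longest Common Increasing Subsequence (LCIS) problem asks for a longest strictly increasing subsequence shared by $k$ sequences of length $n$. For $k=2$, Agrawal and Gawrychowski [ISAAC 2020] solved it in $\Oh(n^2\log\log n/\sqrt{\log n})$ time on a word RAM, a saving smaller than the word size. We show that, for every fixed $k\ge2$, almost a full logarithmic factor can be saved without machine words: $n^k/\log^{1-o(1)}n$ steps of a multitape Turing machine, or that many Boolean gates, suffice. Word parallelism then applies on top, giving $n^k/(w\log^{1-o(1)}n)$ time with $w$-bit words. For $k\ge3$, where the previous bound was $\Oh(n^k)$, we use tabulation to reach $n^k/\log^{2+1/(k-1)-o(1)}n$ time with words of logarithmic size. For the weakly increasing variant we obtain $n^k/\log^{k/(k-1)-o(1)}n$ time for every $k\ge 2$.
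\end{abstract}

\section{Introduction}

Dynamic programming finds the Longest Common Subsequence (LCS) of two strings in quadratic time. On a word RAM, the ``Four Russians'' technique removes about two logarithmic factors from this bound~\cite{MP80,BF08}. We study the variant in which the common subsequence has to increase, for any fixed number of sequences.

\problem{Longest Common Increasing Subsequence of $k$ sequences ($k$-LCIS)}
{sequences $A_1[1..n],\ldots,A_k[1..n]$ of $\Oh(\log n)$-bit integers}
{the largest length of a strictly increasing sequence that is a subsequence of every $A_c$}

Asking for a non-decreasing sequence instead gives the weakly increasing variant, $k$-LCWIS. Yang, Huang and Chao~\cite{YHC05} solved $2$-LCIS in $\Oh(n^2)$ time, and better bounds hold when there are few matches or the answer is small~\cite{CZFYZ07,KBKK11}. Duraj, K\"unnemann and Polak~\cite{DKP19} gave an $\Oh(n^k)$ time algorithm for $k$-LCIS. They also proved that $\Oh(n^{k-\varepsilon})$ time for either variant would refute SETH (see also~\cite{Polak18}).

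The first subquadratic algorithm for $2$-LCIS is due to Duraj~\cite{Duraj20}. It takes $\Oh(n^2(\log\log n)^2/\log^{1/6}n)$ time, and rests on an $\Oh(n^2/\log^{1/3}n)$ bound on the number of so-called significant pairs. Agrawal and Gawrychowski~\cite{AG20} used tabulation to solve both $2$-LCIS and $2$-LCWIS in $\Oh(n^2\log\log n/\sqrt{\log n})$ time. Agrawal~\cite{Agrawal21} later reached $\Oh(n^2(\log\log n)^2/\log^{2/3}n)$ for $2$-LCIS. These bounds count operations on $\Theta(\log n)$-bit words and save less than the word size, so they do not give $o(n^2)$ bit operations. For $k\ge3$ we know of no earlier $o(n^k)$ time algorithm.

\paragraph{Our contribution.}
We write $\Ohh(f)$ for $f\cdot(\log\log n)^{\Oh(1)}$, with constants depending on $k$. All our algorithms are deterministic. The first result saves a logarithmic factor at the level of bits, and this saving multiplies with the one from long words.

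\begin{theorem}\label{thm:bits}
For every fixed $k\ge2$ and $\varepsilon>0$, $k$-LCIS can be solved
\begin{enumerate}
\item[(a)] by a multitape Turing machine in $\Ohh(n^k/\log n)$ steps,
\item[(b)] by a Boolean circuit with $\Ohh(n^k/\log n)$ gates of fan-in two,
\item[(c)] in $\Ohh(n^k/(w\log n))$ time on a word RAM with word size $\log n\le w\le n^{1-\varepsilon}$.
\end{enumerate}
\end{theorem}

Part (c) uses no lookup tables. For $k=2$ and $w=\Theta(\log n)$ it gives $\Ohh(n^2/\log^2n)$, which is below all the bounds listed above. With three or more sequences, tables let us go past two logarithmic factors.

\begin{theorem}\label{thm:tables}
For every fixed $k\ge3$, $k$-LCIS can be solved in $\Ohh\big(n^k/\log^{2+1/(k-1)}n\big)$ time on a word RAM with $w=\Theta(\log n)$.
\end{theorem}

\begin{theorem}\label{thm:weak}
For every fixed $k\ge2$, $k$-LCWIS can be solved in $\Ohh\big(n^k/\log^{k/(k-1)}n\big)$ time on a word RAM with $w=\Theta(\log n)$.
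\end{theorem}

Several ingredients come from earlier work. The table $\DP_v$ and the division of the alphabet into frequent symbols and ranges of rare ones are taken from~\cite{AG20}. Our corners generalise the significant pairs of~\cite{Duraj20}. We count them through the length of a solution, in the spirit of~\cite{KBKK11}, at a scale chosen by an argument that mirrors the separator sequences of~\cite{DKP19}. Shortening the numbers inside blocks of polylogarithmic size follows~\cite{BF08}.

\paragraph{Overview of the paper.}
We store a monotone table by listing its corners, that is, the minimal points at which it reaches each value. Section~\ref{sec:count} shows that corners are rare: they make up an $\Oh(1/\log n)$ fraction of the table. Section~\ref{sec:tiles} cuts the table into tiles, inside which a corner takes $\Oh(\log\log n)$ bits.

We then process a tile in two ways. The first solution, in Section~\ref{sec:first}, recursively halves the alphabet and spends $\Ohh(1)$ bit operations per corner. The second solution, in Section~\ref{sec:second}, recursively halves the sequences until the corners entering a box fit in one word. Section~\ref{sec:weak} adapts the second solution to $k$-LCWIS.

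\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and symbols are positive integers. We pad each $A_c$ with copies of its own new symbol. Thus we may assume that $n$ is a large power of two and that no symbol from the second half of a sequence occurs in another sequence.

A \emph{point} is an element of $\{0,\ldots,n\}^k$. Points are compared coordinatewise, and $e_c$ is the $c$-th unit vector. A point $x$ with positive coordinates is a \emph{match} with symbol $v$ if $A_c[x_c]=v$ for all $c$. A \emph{chain} is a sequence of matches along which every coordinate and the symbol strictly increase.

Let $\DP_v(y)$ be the largest length of a chain whose matches are at most $y$ and whose symbols are at most $v$, where $v$ may be $0$ or $\infty$. It is non-decreasing in $y$ and in $v$, and it is zero if a coordinate of $y$ is zero. For a match $x$ with symbol $v$ we have
\begin{equation}\label{eq:match}
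\DP_v(x)=\DP_{v-1}(x)+1 .
\end{equation}
Indeed, a chain uses $v$ at most once, and a chain below $x$ with smaller symbols can be extended by $x$.

\paragraph{Corners.}
A \emph{grid} $Y$ is a product of $k$ sets of positions, called its \emph{axes}. Let $f$ be non-decreasing on $Y$. A point $y\in Y$ is a \emph{corner} of $f$ if $f(y')<f(y)$ for every other $y'\in Y$ with $y'\le y$. A list of weighted points \emph{represents} $f$ on $Y$ if, for every $y\in Y$, the largest weight of a listed point $p\le y$ is $f(y)$. The corners, weighted by their values, form such a list.

We call an integer \emph{short} if its absolute value is $\log^{\Oh(1)}n$. The next lemma is a form of multidimensional divide and conquer~\cite{Bentley80}.

\begin{lemma}\label{lem:dom}
Suppose that the dimension is constant, and that $\ell$ and all coordinates and weights are short. A multitape Turing machine can do each of the following in $\Ohh(\ell)$ steps.
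\begin{enumerate}
\item[(a)] Given at most $\ell$ weighted points and at most $\ell$ query points, find for each query $q$ the largest weight of a point $p\le q$.
\item[(b)] Given a list $L$ representing $f$ on $Y$ and the axes of $Y$, with $\ell$ elements in total, compute the weighted list $\Corners(L,Y)$ of the corners of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Shift the coordinates to make them non-negative. Then $p_c\le q_c$ holds exactly when, for some bit position $j_c$, the numbers $p_c$ and $q_c+1$ agree above $j_c$ and have $0$ and $1$, respectively, at $j_c$. We try all $\Ohh(1)$ choices of one bit position per coordinate. For each choice we keep the points with zeros and the queries with ones at these positions, group them by the higher bits, and pass the largest weight in each group to its queries. Grouping is done by merge sort.

(b) Round each point up to $Y$, discarding it if this is impossible, and keep only the heaviest copy of each point. The list still represents $f$, so it contains every corner with its value. A listed point $y$ is a corner exactly when none of the queries $y-e_c$ returns at least the weight of $y$.
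\end{proof}

\paragraph{Boxes.}
Consider a box $Q=(a_1,b_1]\times\cdots\times(a_k,b_k]$. Its \emph{lower vertex} is $a$, its closure is $\overline Q=\{y:a\le y\le b\}$, and its \emph{substrings} are the $A_c[a_c+1..b_c]$. Let $\Sigma(Q)$ be the set of symbols occurring in at least one substring. For a set of symbols $V$, let $X_c(V)$ consist of the positions $i\in(a_c,b_c]$ with $A_c[i]\in V$, and put
\[
G(V)=\prod_{c=1}^k\big(X_c(V)\cup\{a_c\}\big).
\]
We write $X_c(v)$ and $G(v)$ when $V=\{v\}$. For $y\in\overline Q$, let $\lfloor y\rfloor_V$ be the largest point of $G(V)$ that is at most $y$.

\begin{lemma}\label{lem:rec}
Let $V=(\alpha,\beta]$ and $y\in\overline Q$. Then $\DP_\beta(y)$ is the maximum of $\DP_\alpha(y)$, $\DP_\beta(a)$, and the values $\DP_u(z)$ with $u\in V\cap\Sigma(Q)$, $z\in G(u)$ and $z\le y$. In particular,
\begin{equation}\label{eq:round}
\DP_\beta(y)=\max\{\DP_\alpha(y),\ \DP_\beta(\lfloor y\rfloor_V)\}.
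\end{equation}
\end{lemma}

\begin{proof}
By monotonicity no term exceeds $\DP_\beta(y)$. Let an optimal chain end with a match $p$ with symbol $u$. If $u\le\alpha$, the first term accounts for it. Otherwise, for every $c$, either $p_c\le a_c$ or $p_c\in X_c(u)$. Hence $p\le a$ if $u\notin\Sigma(Q)$, and $p\le\lfloor y\rfloor_{\{u\}}$ in any case. For~\eqref{eq:round}, note that $a$ and all the points $z$ are at most $\lfloor y\rfloor_V$.
\end{proof}

For $\alpha=0$ the term $\DP_\alpha(y)$ is zero and can be dropped.

A \emph{face} of $Q$ is given by a non-empty proper subset of \emph{free} coordinates, together with a value $a_c$ or $b_c$ for every other coordinate $c$. It is a \emph{lower} face if all these values are the $a_c$. The \emph{$v$-grid} of a face has the axis $X_c(v)$ in each free coordinate and the chosen value in each other coordinate. The \emph{entries} of the face are the values $\DP_v(y)$, for all $v$ and all $y$ in its $v$-grid. If the sides of $Q$ are at most $r$, there are $\Oh(r^{k-1})$ entries in total. Observe that $G(v)$ consists of $a$, the $v$-grids of the lower faces, and the matches in $Q$ with symbol $v$.

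The \emph{input} of $Q$ consists of its substrings, the entries of its lower faces, and the values $\DP_{v-1}(a)$ and $\DP_v(a)$ for $v\in\Sigma(Q)$. The \emph{output} of $Q$ consists of the entries of all its faces. The input determines the output: apply Lemma~\ref{lem:rec} and~\eqref{eq:match} to the symbols in increasing order.

If $y=a+je_c$, then no match of $Q$ is at most $y$. In this case Lemma~\ref{lem:rec} gives $\DP_\tau(y)$ directly from $\DP_\tau(a)$ and the entries of the lower face whose only free coordinate is $c$. We call this the \emph{edge rule}.

\section{Counting Corners}\label{sec:count}

Fix two coordinates $c\ne d$. We first find a scale at which typical blocks of $A_c$ and $A_d$ share few symbols.

\begin{lemma}\label{lem:scale}
There is a power of two $s\le n$ with the following property. Cut $A_c$ and $A_d$ into blocks of length $s$, and let $t(I,J)$ be the number of distinct symbols common to a block $I$ of $A_c$ and a block $J$ of $A_d$. Then $\sum_{I,J}s\,(t(I,J)+1)=\Oh(n^2/\log n)$.
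\end{lemma}

\begin{proof}
Let $\cnt(v)$ be the number of occurrences of $v$ in the two sequences, so that $\sum_v\cnt(v)=2n$. The symbol $v$ is common to at most $\min\{\cnt(v),n/s\}^2$ pairs of blocks. Summing over powers of two,
\[
\sum_s s\min\{\cnt(v),n/s\}^2\le\sum_{s\le n/\cnt(v)}s\,\cnt(v)^2+\sum_{s>n/\cnt(v)}\frac{n^2}{s}\le4n\,\cnt(v).
\]
Therefore $\sum_s\sum_{I,J}s\,t(I,J)\le8n^2$. At least $\frac12\log n$ powers of two lie in $[\sqrt n,n]$, and one of them contributes at most $16n^2/\log n$. For this $s$ we also have $\sum_{I,J}s=n^2/s\le n^{3/2}$.
\end{proof}

A \emph{layer} is a pair $(\tau,V)$ of a number $\tau$ and a set of symbols $V$. A point $y$ is a \emph{$(c,d)$-jump} of this layer if the following holds for both $h=c$ and $h=d$:
\begin{enumerate}
\item $A_h[y_h]\in V$, and some earlier position of $A_h$ also holds a symbol of $V$;
\item replacing $y_h$ by the nearest such earlier position strictly decreases $\DP_\tau(y)$.
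\end{enumerate}

\begin{lemma}\label{lem:jumps}
Consider a family of layers whose sets of symbols are pairwise disjoint. For any fixed values of the coordinates other than $c$ and $d$, these layers have $\Oh(n^2/\log n)$ $(c,d)$-jumps in total.
\end{lemma}

\begin{proof}
Take $s$ from Lemma~\ref{lem:scale}, and blocks $I=(p,p+s]$ and $J=(q,q+s]$. Let $t=t(I,J)$. For a layer $(\tau,V)$, write $f(i,j)$ for $\DP_\tau$ at the point with $y_c=i$, $y_d=j$ and the fixed remaining coordinates.

Let $(i,j)\in I\times J$, and consider a chain attaining $f(i,j)$. Its matches that lie in $I\times J$ in coordinates $c,d$ form a suffix. They have distinct symbols common to $I$ and $J$, so there are at most $t$ of them. The preceding match, if any, has its $c$-th coordinate at most $p$ or its $d$-th coordinate at most $q$. Thus
\[
f(i,j)\le t+\max\{f(i,q),f(p,j)\}.
\]
Charge a jump $(i,j)$ to $i$ if $f(i,j)\le t+f(i,q)$, and to $j$ otherwise.

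All jumps using the position $i$ belong to one layer, because the sets of symbols are disjoint. Their values strictly increase with $j$, and those charged to $i$ lie in $[f(i,q),f(i,q)+t]$. So $i$ is charged at most $t+1$ times, and by symmetry so is $j$. This gives at most $2s(t+1)$ jumps in $I\times J$. Summing over $I$ and $J$ finishes the proof.
\end{proof}

For $k=2$, the significant pairs of Duraj are the corners of $\DP_v$ on the grid of all matches with symbol $v$, taken over all $v$. All but $2n$ of them are jumps of the layers $(v,\{v\})$, so there are $\Oh(n^2/\log n)$ of them. The full version of~\cite{Duraj20} gives sequences with $\Omega(n^2/\log n)$ significant pairs, so Lemma~\ref{lem:jumps} is tight.

\section{Splitting into Tiles}\label{sec:tiles}

Let $R=\Theta(\log^\gamma n)$ be a power of two, for a constant $\gamma\ge1$. We partition $(0,n]^k$ into boxes of side $R$, called \emph{tiles}. By \emph{overhead} we mean a cost of $\Oh(R^{k-1}\log^\kappa n)$ per tile, where $\kappa$ does not depend on $\gamma$. Overhead sums to $\Oh(n^k\log^\kappa n/R)$. We choose $\gamma$ so large that all overhead in the paper is $\Oh(n^k/\log^3n)$, and that $R\ge\log^3 n$.

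A symbol is \emph{frequent} if it has more than $n/\log n$ occurrences in all the sequences together, and \emph{rare} otherwise. There are at most $k\log n$ frequent symbols, and we find them by sorting. As in~\cite{AG20}, they divide $(0,\infty]$ into $\Oh(\log n)$ \emph{fragments} $(\alpha,\beta]$. Each fragment is a single frequent symbol or a maximal range of rare ones.

Let $E$ be the set of endpoints of the fragments, including $0$ and $\infty$. We extend the input of a tile by the list of fragments and the values $\DP_\tau(a)$ for $\tau\in E$. The \emph{thresholds} of a tile $Q$ are the elements of $E$ and the numbers $v-1$ and $v$ for $v\in\Sigma(Q)$. So the input contains $\DP_\tau(a)$ for every threshold $\tau$. Thanks to the padding, the answer to the whole instance is the value $\DP_\infty(a)$ in the input of the last tile.

\begin{lemma}\label{lem:next}
At the cost of overhead, the input of a tile $Q$ can be computed from its substrings, the fragments, and the inputs and outputs of those tiles $Q-Re_c$ that exist.
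\end{lemma}

\begin{proof}
Consider a lower face of $Q$ and a coordinate $c$ that is not free in it. If $a_c=0$, all its entries are zero. Otherwise it is also a face of $Q-Re_c$, with the same $v$-grids, so its entries are in the output of that tile.

Now consider a threshold $\tau$. If $\tau\in E$, choose any $c$. Otherwise $\tau\in\{v-1,v\}$ for a symbol $v$ of the $d$-th substring, for some $d$, and we choose $c\ne d$. If $a_c=0$, then $\DP_\tau(a)=0$. Otherwise $\tau$ is also a threshold of $Q-Re_c$, and the edge rule for that tile gives $\DP_\tau(a)$. All of this takes only sorting and scanning.
\end{proof}

\begin{lemma}\label{lem:short}
Suppose that an algorithm for a tile uses the values of $\DP$ only by comparing them and by applying~\eqref{eq:match}. At the cost of overhead, we may assume that all numbers in its input are short.
\end{lemma}

\begin{proof}
We measure positions from $a$, and replace thresholds and symbols by their ranks among the thresholds. For $v\in\Sigma(Q)$, the thresholds $v-1$ and $v$ remain consecutive.

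Let $g_1<g_2<\cdots$ be the distinct values of $\DP$ in the input, and let $U=\{g_i+j:0\le j\le R\}$, with $i$ ranging over all of them. We claim that $\DP_\tau(y)\in U$ for every threshold $\tau$ and every $y\in\overline Q$. By Lemma~\ref{lem:rec}, this value is an input value or equals $\DP_u(x)=1+\DP_{u-1}(x)$ for a match $x\le y$ in $Q$ with symbol $u\le\tau$. In the second case we repeat the argument with $\DP_{u-1}(x)$. The next match is at most $x$ and has a smaller symbol, so its first coordinate is smaller. Hence we meet at most $R$ matches, which proves the claim.

Put $\psi(g_1)=0$ and $\psi(g_{i+1})=\psi(g_i)+\min\{g_{i+1}-g_i,R+1\}$. For any other $g\in U$, put $\psi(g)=\psi(g_i)+g-g_i$, where $g_i$ is the largest input value below $g$. Then $\psi$ is strictly increasing on $U$, its values are short, and $\psi(g+1)=\psi(g)+1$ whenever $g,g+1\in U$. So the algorithm, run on the images of the input values, returns the images of the output values. Both translations are done by sorting.
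\end{proof}

We process the tiles by antidiagonals. Number them by $(q_1,\ldots,q_k)\in\{0,\ldots,n/R-1\}^k$. We keep an array of $m=(n/R)^{k-1}$ \emph{lanes}, indexed by $(q_1,\ldots,q_{k-1})$, and work in $\Oh(n/R)$ \emph{phases}. In phase $\delta$ each lane handles its tile with $q_1+\cdots+q_k=\delta$, if there is one.

The tiles needed in Lemma~\ref{lem:next} were handled in the previous phase, by the same lane or by lanes at $k-1$ fixed offsets. The first $k-1$ substrings stay in the lane. The last one is copied from a tile $Q-Re_c$ with $c<k$, except that the first lane reads it from $A_k$. Thus all communication consists of $k-1$ shifts of the array per phase, which is overhead on a Turing machine. It remains to compute the output of a tile from an input consisting of short numbers.

\section{First Solution}\label{sec:first}

In this section we prove Theorem~\ref{thm:bits}.

\subsection{Halving the alphabet}

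We build a balanced binary tree whose leaves are the fragments. It has depth $\Oh(\log\log n)$, and each node corresponds to a range $V=(\alpha,\beta]$ with $\alpha,\beta\in E$. The tree is the same for all tiles, which is what will allow us to apply Lemma~\ref{lem:jumps}.

Fix a tile $Q$. Algorithm~\ref{alg:solve} receives the corners of $\DP_\alpha$ on $G(V)$ and returns the corners of $\DP_\beta$ on $G(V)$. At the root, its list consists of the point $a$ with weight $\DP_0(a)$. For a fragment $V$, the list $D_V$ consists of $a$ with weight $\DP_\beta(a)$ and of the entries of the lower faces with symbols in $V$. The list $M_V$ is defined below.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Procedure{Solve}{$V,L$}
  \If{$V$ is a fragment}
    \State compute $M_V$ and save it
    \State \Return $\Corners(L\cup D_V\cup M_V,\ G(V))$
  \EndIf
  \State let $V_1=(\alpha,\xi]$ and $V_2=(\xi,\beta]$ be the children of $V$
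  \State $L_1\gets\textsc{Solve}(V_1,\ \Corners(L,\ G(V_1)))$
  \State $L_2\gets\textsc{Solve}(V_2,\ \Corners(L\cup L_1,\ G(V_2)))$
  \State \Return $\Corners(L\cup L_1\cup L_2,\ G(V))$
\EndProcedure
\end{algorithmic}
\caption{Pass from $\DP_\alpha$ to $\DP_\beta$ on $G(V)$, where $V=(\alpha,\beta]$}
\label{alg:solve}
\end{algorithm}

Consider an inner node. Both $G(V_1)$ and $G(V_2)$ are contained in $G(V)$. The largest weight of a point of $L_1$ that is at most $y$ equals $\DP_\xi(\lfloor y\rfloor_{V_1})$. So by~\eqref{eq:round}, $L\cup L_1$ represents $\DP_\xi$ on $G(V)$. In the same way, $L\cup L_1\cup L_2$ represents $\DP_\beta$ on $G(V)$.

If the fragment is a frequent symbol $v$, then $M_V$ lists the corners of $\DP_v$ on the grid $Y=\prod_cX_c(v)$ of its matches in $Q$. Here $\alpha=v-1$, so by~\eqref{eq:match} we obtain $M_V$ by adding one to all weights in $\Corners(L,Y)$. In particular, $|M_V|\le|L|$.

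If the fragment consists of rare symbols, then $M_V$ lists every match $x\in Q$ with a symbol $u\in V$, with weight $\DP_u(x)$. By~\eqref{eq:match} and Lemma~\ref{lem:rec}, this weight is one more than the maximum of:
\begin{enumerate}
\item $\DP_\alpha(x)$, which is represented by $L$, and the input value $\DP_{u-1}(a)$;
\item the entries of the lower faces at points $z\le x$ with symbols in $(\alpha,u)$;
\item the weights of the matches $x'\le x$ in $M_V$ with symbols smaller than $u$.
\end{enumerate}
We handle the first two items by Lemma~\ref{lem:dom}(a), using the symbol as an extra coordinate. For the third we recursively halve the range of symbols. We finish the lower half, pass its weights to the matches of the upper half by one batch of queries, and then finish the upper half. This recursion has depth $\Oh(\log R)$, so it costs $\Ohh(1)$ steps per match.

In both cases $L\cup D_V\cup M_V$ represents $\DP_\beta$ on $G(V)$, by Lemma~\ref{lem:rec}. Once the recursion ends, the same lemma with $\alpha=0$ gives the output of $Q$. Namely, $\DP_v(y)$ is the maximum of $\DP_v(a)$ and of those lower entries and saved weights that have a symbol at most $v$ and a point at most $y$. This is one more batch of queries.

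\begin{lemma}\label{lem:first}
A multitape Turing machine $\mathcal M$ computes the output of a tile $Q$ from its input in $T_Q\le R^{\Oh(1)}$ steps, where $\sum_QT_Q=\Ohh(n^k/\log n)$.
\end{lemma}

\begin{proof}
The machine keeps the recursion on a stack, and gives each call only the part of the input that concerns its range of symbols. For one depth of the tree, these parts contain $\Oh(R^{k-1})$ numbers. By Lemma~\ref{lem:dom}, the machine spends $\Ohh(R^{k-1})$ steps on the tile, plus $\Ohh(1)$ steps for each rare match and for each corner received or returned by a call. Clearly $T_Q\le R^{\Oh(1)}$.

A rare symbol with $j$ occurrences in $A_1$ has at most $j(n/\log n)^{k-1}$ matches. So all tiles together contain at most $n^k/\log n$ rare matches.

To count the corners, fix a depth of the tree. Its $\Oh(\log n)$ ranges are pairwise disjoint. Also fix whether $\tau$ stands for the left or the right endpoint of each range $V$. Call $y\in G(V)$ \emph{marginal} if, for $c=1$ or $c=2$, the coordinate $y_c$ is one of the two smallest elements of its axis. For every $d$ we have $\sum_V(|X_d(V)|+1)\le R+\Oh(\log n)=\Oh(R)$. Hence a tile has $\Oh(R^{k-1})$ marginal points at this depth.

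Let $y$ be a corner of $\DP_\tau$ on $G(V)$ that is not marginal. The predecessors of $y_1$ and $y_2$ on their axes are the nearest earlier positions holding symbols of $V$. So $y$ is a $(1,2)$-jump of the layer $(\tau,V)$. These layers do not depend on the tile. Applying Lemma~\ref{lem:jumps} to each of the $(n+1)^{k-2}$ choices of the other coordinates, we get $\Oh(n^k/\log n)$ jumps. Each lies in the closure of at most $2^k$ tiles. Summing over the $\Oh(\log\log n)$ depths completes the proof.
\end{proof}

Running $\mathcal M$ on the lanes one after another, in every phase, proves Theorem~\ref{thm:bits}(a).

\subsection{Circuits and long words}

We use a theorem of Pippenger and Fischer~\cite{PF79}: $T$ steps of a fixed multitape Turing machine, on inputs of a given length at most $T$, can be simulated by a circuit with $\Oh(T\log T)$ gates, constructible in time polynomial in $T$. Applied to the whole algorithm, it would lose the factor we have just gained. Applied to one tile, it loses only $\Oh(\log\log n)$. The difficulty is that the individual $T_Q$ are not known in advance.

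\begin{proof}[Proof of Theorem~\ref{thm:bits}(b)]
Let $T=\Ohh(n^k/\log n)$ be the bound on $\sum_QT_Q$ from Lemma~\ref{lem:first}, and let $W=\lceil TR/n\rceil$. Choose $J=\Oh(\log R)$ with $2^J\ge T_Q$ for all tiles. For each $j\le J$, a circuit with $\Ohh(2^j+R^{k-1})$ gates runs $\mathcal M$ for $2^j$ steps, reports whether it has halted, and if so returns its output.

When a phase begins, every lane that has a tile is \emph{unfinished} and has \emph{rank} $0$. The circuit is a sequence of identical \emph{rounds}. A round does the following for $j=0,1,\ldots,J$.
\begin{enumerate}
\item Move the unfinished lanes of rank $j$ to the front with a bitonic sorting network~\cite{Batcher68}.
\item Run $\mathcal M$ from the start for $2^j$ steps on the first $m_j=\min\{m,\lceil W/2^j\rceil\}$ lanes. Each unfinished lane of rank $j$ among them becomes finished if $\mathcal M$ halts, and gets rank $j+1$ otherwise. The other results are ignored.
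\item Sort the lanes back into their original order.
\end{enumerate}
If all lanes are now finished, the round ends by starting the next phase. After the last phase, rounds change nothing.

Suppose that a round does not complete its phase. Then, for some $j$, more than $m_j$ lanes were unfinished with rank $j$. So this round allotted at least $W$ steps to runs that were not ignored. By doubling, a tile $Q$ is allotted at most $4T_Q$ such steps overall. Hence $\Oh(n/R)+4T/W=\Oh(n/R)$ rounds always suffice.

In one round, the simulations of $\mathcal M$ take $\Ohh(W+2^J+mR^{k-1})$ gates. Sorting and starting a phase take $mR^{k-1}\log^{\Oh(1)}n$ gates, with an exponent independent of $\gamma$. This includes Lemmas~\ref{lem:next} and~\ref{lem:short}, turned into circuits lane by lane, and a shift register that feeds $A_k$ to the first lane. Over all rounds we get $\Ohh(T)$ gates plus overhead. Finding the fragments and initialising the lanes take $n^{k-1}\log^{\Oh(1)}n$ further gates.
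\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}(c)]
We evaluate the same rounds, storing each bit of a lane's memory, across all lanes, as a packed vector of $m$ bits. Applying one gate to the first $m'$ lanes takes $\Oh(1+m'/w)$ time. Shifting a vector, or testing whether all lanes are finished, takes $\Oh(1+m/w)$ time.

The number $m$ is a power of two, and a level of the bitonic network pairs the lanes whose indices differ in one fixed bit. So a lane obtains the data of its partner through two shifts, masked by that bit of its index. The first lane reads $A_k$ directly.

A round thus consists of $\log^{\Oh(1)}n$ vector operations, and its time is the number of its gates divided by $\Omega(w)$, plus $\log^{\Oh(1)}n$. Building the circuits for one lane and initialising the vectors take $n^{k-1}\log^{\Oh(1)}n$ time. The total is $\Ohh(n^k/(w\log n))+n^{k-1}\log^{\Oh(1)}n$, and the first term dominates for $w\le n^{1-\varepsilon}$.
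\end{proof}

\section{Second Solution}\label{sec:second}

In this section we prove Theorem~\ref{thm:tables}. We split a tile recursively, halving the coordinates $1,\ldots,k$ in cyclic order. All boxes at one depth have the same shape. If their longest side is $r$, then every side is $r$ or $r/2$.

We keep inputs and outputs \emph{compressed}: for every face and every symbol $v$, we store only the corners of $\DP_v$ on the $v$-grid. Compressing the input of a tile and expanding its output is overhead, by Lemma~\ref{lem:dom}. The fragments are not needed here. Compressed data consists of \emph{records} of $\Oh(\log\log n)$ bits, each describing a corner, a symbol of a substring, or a value at the lower vertex. Let $\mu(Q)$ be the number of records in the input and the output of $Q$ together.

Choose $B=\Theta(\log n/\log\log n)$ so that an input with at most $B$ records has at most $\frac12\log n$ bits. A box with such an input is \emph{small}, and other boxes are \emph{large}. The input determines the output through Lemma~\ref{lem:rec} and~\eqref{eq:match}, and evaluating these takes $R^{\Oh(1)}$ time. So in $o(n)$ time we can tabulate the outputs for all possible inputs of small boxes. We process a small box by one lookup, and a large box by the following lemma.

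\begin{lemma}\label{lem:split}
Let $Q$ be split along coordinate $c$ into a lower half $Q_1$ and an upper half $Q_2$. A multitape Turing machine can compute the output of $Q$ from its input using one call for $Q_1$, one call for $Q_2$, and $\Ohh(\mu(Q)+\mu(Q_1)+\mu(Q_2))$ further steps.
\end{lemma}

\begin{proof}
Consider a lower face of $Q_1$ or $Q_2$ in which $c$ is free. Its $v$-grid is contained in the $v$-grid of a lower face of $Q$, so Lemma~\ref{lem:dom}(b) gives its corners. The remaining lower faces of $Q_1$ are lower faces of $Q$, and the two boxes have the same lower vertex. This gives the input of $Q_1$, and we make the first call.

The remaining lower faces of $Q_2$ are faces of $Q_1$, so they are now known. The values at the lower vertex of $Q_2$ follow from the edge rule for $Q$, by one batch of queries. We make the second call.

A face of $Q$ in which $c$ is not free is a face of $Q_1$ or of $Q_2$. If $c$ is free, then the $v$-grid of the face is the union of the $v$-grids of a face of $Q_1$ and a face of $Q_2$. The union of their lists of corners represents $\DP_v$ on it, and we apply Lemma~\ref{lem:dom}(b) again. Every use of that lemma is for one symbol, and for one face the axes of all symbols have total length $\Oh(\mu(Q))$.
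\end{proof}

We now bound the number of records, first at one depth and then over the whole recursion.

\begin{lemma}\label{lem:depth}
There is a constant $C$ with the following property. Consider all boxes at one depth, in all tiles, whether the recursion visits them or not, and let $r\ge2$ be their longest side. Then $\mu(Q)\le Cr+\nu(Q)$, where the numbers $\nu(Q)\ge0$ satisfy $\sum_Q\nu(Q)=\Oh(n^k/(r\log n))$.
\end{lemma}

\begin{proof}
The substrings and the values at the lower vertex take $\Oh(r)$ records. Let $y$ be a corner on the $v$-grid of a face. Call a free coordinate $c$ \emph{late} if $y_c$ is not the smallest element of $X_c(v)$. A corner with no late coordinate is determined by the face and $v$. A corner with one late coordinate $c$ is determined by the face, $c$ and $y_c$. So there are $\Oh(r)$ corners of these two kinds.

Let $\nu(Q)$ count the other corners in the input and the output. Each has two late coordinates $c,d$, so it is a $(c,d)$-jump of the layer $(v,\{v\})$. Moreover, one of its other coordinates is not free, and is therefore a multiple of $r/2$. This leaves $\Oh(n^{k-2}/r)$ choices for the coordinates other than $c$ and $d$. For each choice, Lemma~\ref{lem:jumps} gives $\Oh(n^2/\log n)$ jumps. There are $\Oh(1)$ pairs $(c,d)$, and each jump is counted for $\Oh(1)$ boxes and faces.
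\end{proof}

\begin{lemma}\label{lem:total}
Let $P$ be the sum of $\mu(Q)$ over all visited boxes in all tiles. Then
\[
P=\Oh\left(\frac{n^k}{R}+\frac{n^k}{B^{k-1}}+\frac{n^k}{B^{1/(k-1)}\log n}\right).
\]
\end{lemma}

\begin{proof}
The tiles contribute $\Oh(n^k/R)$. Every other visited box is a half of a large box $Q$. Let $r$ be the longest side of $Q$. Its input has $\Oh(r^{k-1})$ records, so $r=\Omega(B^{1/(k-1)})$. Each value of $r$ occurs at no more than $k$ depths.

If $r>B/(2C)$, we count all boxes at the next depth. By Lemma~\ref{lem:depth} they contribute $\Oh(n^k/r^{k-1}+n^k/(r\log n))$. Summing the geometric series over these $r$ gives $\Oh(n^k/B^{k-1}+n^k/(B\log n))$.

If $r\le B/(2C)$, then $\nu(Q)>B-Cr\ge Cr$, because $Q$ is large. Its halves then satisfy
\[
\mu(Q_1)+\mu(Q_2)\le2\nu(Q)+\nu(Q_1)+\nu(Q_2).
\]
By Lemma~\ref{lem:depth} this sums to $\Oh(n^k/(r\log n))$ over one depth. Summing over $r=\Omega(B^{1/(k-1)})$ gives the last term.
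\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tables}]
By Lemma~\ref{lem:split}, the recursion takes $\Ohh(P)$ steps of a Turing machine, not counting lookups. At most $P/B$ visited boxes are large, so there are $\Oh(P/B+(n/R)^k)$ lookups.

We simulate the machine on the word RAM as in Hopcroft, Paul and Valiant~\cite{HPV75}. Each tape is packed into blocks of $\eta\log n$ cells, for a small constant $\eta>0$. We tabulate the effect of $\eta\log n$ steps as a function of the state, the offsets of the heads, and the three blocks around each head. For small $\eta$ this takes $o(n)$ time. The simulation stops early when the machine requests a lookup, and we copy the answer to its tape word by word. The total time is $\Ohh(P/\log n)$ plus overhead.

For $k\ge3$ we have $k-1\ge1+1/(k-1)$, so Lemma~\ref{lem:total} gives $P=\Ohh(n^k/\log^{1+1/(k-1)}n)$. The overhead of $\Oh(n^k/\log^3n)$ is below the claimed bound.
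\end{proof}

\section{Longest Common Weakly Increasing Subsequence}\label{sec:weak}

We now let the symbols along a chain be non-decreasing, while the coordinates still strictly increase, and define $\DP$ accordingly. Lemma~\ref{lem:rec} looks only at the last match of a chain, so it remains true, and so does the edge rule.

Let $x$ be a match with symbol $v$ in a box $Q$. Let $x^-\in G(v)$ be obtained by replacing every coordinate of $x$ by its predecessor on the corresponding axis of $G(v)$. Equation~\eqref{eq:match} becomes
\begin{equation}\label{eq:weak}
\DP_v(x)=1+\max\{\DP_{v-1}(x),\ \DP_v(x^-)\}.
\end{equation}
Indeed, a chain counted by either term can be extended by $x$. Conversely, remove the last match from a chain attaining $\DP_v(x)$. What remains lies strictly below $x$ in every coordinate. Either all its symbols are smaller than $v$, or it ends with a match with symbol $v$, which must be at most $x^-$.

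\begin{proof}[Proof of Theorem~\ref{thm:weak}]
The input of a box still determines its output: we apply Lemma~\ref{lem:rec} and~\eqref{eq:weak} to the matches in order of symbol, and lexicographically within one symbol. Lemma~\ref{lem:short} holds with~\eqref{eq:weak} in place of~\eqref{eq:match}, since the matches met in its proof still have decreasing first coordinates. Lemmas~\ref{lem:next} and~\ref{lem:split} do not use~\eqref{eq:match}. So the second solution is correct once its table is computed from~\eqref{eq:weak}.

The proof of Lemma~\ref{lem:jumps} no longer applies, and we use the trivial bound $\mu(Q)=\Oh(r^{k-1})$ instead. One depth then contributes $\Oh(n^k/r)$ records, and only depths with $r=\Omega(B^{1/(k-1)})$ are visited. Hence $P=\Oh(n^k/B^{1/(k-1)})$. The simulation from the proof of Theorem~\ref{thm:tables} takes $\Ohh(P/\log n)=\Ohh(n^k/\log^{k/(k-1)}n)$ time plus overhead.
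\end{proof}

\section{Conclusions}

For $k\ge3$, our bound for $k$-LCIS is smaller than the bound from tabulation alone, Theorem~\ref{thm:weak}, by a factor of $\log^{1-o(1)}n$. For $k=2$ the same gain would mean $n^2/\log^{3-o(1)}n$ time, and we do not achieve this. The obstacle is the term $n^k/B^{k-1}$ in Lemma~\ref{lem:total}, which pays for reading the substrings of each box and dominates only when $k=2$. Whether $2$-LCIS can be solved in $\Oh(n^2/\log^{2+\varepsilon}n)$ time with words of logarithmic size remains open.

By Duraj's example, Theorem~\ref{thm:bits}(a) for $k=2$ is optimal up to powers of $\log\log n$ among algorithms that spend a step on every significant pair. We have no such lower bound for $k\ge3$.

\begin{thebibliography}{99}

\bibitem{Agrawal21}
A.~Agrawal.
\newblock Faster algorithms for the longest common increasing subsequence problem.
\newblock Bachelor's thesis, University of Wroc{\l}aw, 2021.

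\bibitem{AG20}
A.~Agrawal and P.~Gawrychowski.
\newblock A faster subquadratic algorithm for the longest common increasing subsequence problem.
\newblock In \emph{ISAAC 2020}, LIPIcs 181, pages 4:1--4:12. arXiv:2003.13589.

\bibitem{Batcher68}
K.~E. Batcher.
\newblock Sorting networks and their applications.
\newblock In \emph{AFIPS Spring Joint Computer Conference}, pages 307--314, 1968.

\bibitem{Bentley80}
J.~L. Bentley.
\newblock Multidimensional divide-and-conquer.
\newblock \emph{Commun. ACM}, 23(4):214--229, 1980.

\bibitem{BF08}
P.~Bille and M.~Farach-Colton.
\newblock Fast and compact regular expression matching.
\newblock \emph{Theor. Comput. Sci.}, 409(3):486--496, 2008.

\bibitem{CZFYZ07}
W.-T. Chan, Y.~Zhang, S.~P.~Y. Fung, D.~Ye, and H.~Zhu.
\newblock Efficient algorithms for finding a longest common increasing subsequence.
\newblock \emph{J. Comb. Optim.}, 13(3):277--288, 2007.

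\bibitem{Duraj20}
L.~Duraj.
\newblock A sub-quadratic algorithm for the longest common increasing subsequence problem.
\newblock In \emph{STACS 2020}, LIPIcs 154, article 41. Full version: arXiv:1902.06864.

\bibitem{DKP19}
L.~Duraj, M.~K\"unnemann, and A.~Polak.
\newblock Tight conditional lower bounds for longest common increasing subsequence.
\newblock \emph{Algorithmica}, 81(10):3968--3992, 2019. arXiv:1709.10075.

\bibitem{HPV75}
J.~Hopcroft, W.~Paul, and L.~Valiant.
\newblock On time versus space and related problems.
\newblock In \emph{FOCS 1975}, pages 57--64.

\bibitem{KBKK11}
M.~Kutz, G.~S. Brodal, K.~Kaligosi, and I.~Katriel.
\newblock Faster algorithms for computing longest common increasing subsequences.
\newblock \emph{J. Discrete Algorithms}, 9(4):314--325, 2011.

\bibitem{MP80}
W.~J. Masek and M.~S. Paterson.
\newblock A faster algorithm computing string edit distances.
\newblock \emph{J. Comput. Syst. Sci.}, 20(1):18--31, 1980.

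\bibitem{PF79}
N.~Pippenger and M.~J. Fischer.
\newblock Relations among complexity measures.
\newblock \emph{J. ACM}, 26(2):361--381, 1979.

\bibitem{Polak18}
A.~Polak.
\newblock Why is it hard to beat $O(n^2)$ for longest common weakly increasing subsequence?
\newblock \emph{Inf. Process. Lett.}, 132:1--5, 2018.

\bibitem{YHC05}
I.-H. Yang, C.-P. Huang, and K.-M. Chao.
\newblock A fast algorithm for computing a longest common increasing subsequence.
\newblock \emph{Inf. Process. Lett.}, 93(5):249--253, 2005.

\end{thebibliography}

\end{document}
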